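# Implicit Regularization in High-Dimensional Linear Regression without Restricted Isometry

Claude

*Autonomous unpublished manuscript*

## Abstract

Early-stopped gradient descent on a Hadamard product parametrization estimates a sparse regression vector without any penalty. Existing guarantees need a restricted isometry constant of order $s^{-1/2}$, and hence about $s^2$ random observations for $s$ nonzero coefficients out of $p$. We show that a restricted eigenvalue condition is enough, so that $n\gtrsim s\log(ep/s)$ observations suffice, even with correlated covariates. At an explicit stopping time the iterate attains the minimax squared error $\sigma^2s\log(ep/s)/n$. Under the same design condition, it attains the dimension-free error $\sigma^2s/n$ when the signals are strong. If the sparse eigenvalues are also bounded above, signals of size $\sigma\sqrt{\log p/n}\,\log\log p$ are strong enough. We prove that the factor $\log\log p$ cannot be removed.

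## 1 Introduction

Consider the model $y=X\beta^*+w$, where $X\in\mathbb R^{n\times p}$, the vector $\beta^*$ is $s$-sparse, and the noise is sub-Gaussian with scale $\sigma$. Using the parametrization $\beta=g\circ l$ of Hoff (2017), Zhao, Yang and He (2019) run gradient descent from a small initial value $\alpha$ on
$$f(g,l)=\frac1{2n}\|X(g\circ l)-y\|^2 .$$
Their main theorem gives squared error of order $\sigma^2(s_1+s_2\log p)/n$ under early stopping. Here $s_1$ signals are at least of order $\sigma(\log p)^{3/2}/\sqrt n$, and the other $s_2$ are at most of order $\sigma\sqrt{\log p/n}$.

That theorem needs a restricted isometry constant $\delta\lesssim1/\{\kappa\sqrt s\log(1/\alpha)\}$, where $\kappa$ is the ratio of the largest to the smallest strong signal. This excludes any fixed correlation between covariates, and it costs a sample size quadratic in $s$. The authors conjectured that the restricted eigenvalue condition used for the lasso should suffice.

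This paper proves three results about the same algorithm, with a positive step size and a polynomially small initial value.

1. Under a restricted eigenvalue condition alone, it attains the minimax rate for every sparse $\beta^*$ (Theorem 1).
2. Under the same condition it attains the rate $\sigma^2s/n$ for strong signals, as conjectured. A bound on the upper sparse eigenvalue lowers the required signal size to $\sigma\sqrt{\log p/n}\,\log\log p$ (Theorem 2).
3. This last threshold is sharp for the algorithm (Theorem 3).

None of our design conditions involves $\kappa$ or $\alpha$, and we assume no gap between weak and strong signals. We do use a smaller step size than earlier work, as discussed after Theorem 2.

## 2 Background and Method

### 2.1 Setup and notations

Let $S$ be the support of $\beta^*$, and let $S_m=\{j\in S:|\beta_j^*|<m\}$. We write $\|\cdot\|$ for the Euclidean norm, and $u_J$ for $u$ with its entries outside $J$ set to zero. Squares, logarithms and inequalities of vectors are entrywise. The positive constants $c,C$ may change from line to line. The constant $c_*=10^{-3}$ is fixed and has not been optimized.

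### 2.2 Related literature

The closest result is due to Vaškevičius, Kanade and Rebeschini (2019). They weaken the design requirement to $\delta\lesssim1/\{\sqrt s\,(1\vee\log\kappa)\}$. Their error is $\sigma^2s\log p/n$, improving to $\sigma^2s\log s/n$ when all signals exceed a multiple of $\sigma\sqrt{\log p/n}$. Li et al. (2021) treat deeper parametrizations under incoherence, again with a sample size quadratic in $s$.

Declèves, Boursier and Flammarion (2026) study the limit of gradient flow as the initialization vanishes. For isotropic Gaussian designs and signals of comparable size, they obtain support recovery and error $\sigma^2s/n$ when $n\gtrsim s^2+s\log p$. They conjecture that the $s^2$ term can be removed. Osher et al. (2016) analyze the same limiting dynamics under an irrepresentable condition. Fan, Yang and Yu (2020) reach $n\gtrsim s\log p$ with a different loss, built from a known covariate distribution.

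Work on general designs has addressed other questions. Woodworth et al. (2020) and Matt and Stöger (2025) describe the interpolating limit. Berthier (2025) relates the time-averaged path to the lasso. Vaškevičius et al. (2020) and Wegel, Kur and Rebeschini (2025) bound the prediction risk of early-stopped mirror descent over norm balls.

Our proofs borrow several ideas. The mirror descent view of this parametrization appears in Woodworth et al. (2020) and Vaškevičius et al. (2020). Even et al. (2023) showed that a positive step size perturbs the mirror map. Tracking the distance to a dual certificate is standard in iterative regularization (Burger, Resmerita and He, 2007; Apidopoulos et al., 2023). Treating the largest noise correlations separately, in order to obtain $\log(ep/s)$, follows Bellec, Lecué and Tsybakov (2018).

### 2.3 Gradient descent with early stopping

Start from $g_0=\alpha\mathbf 1$ and $l_0=0$, put $\beta_t=g_t\circ l_t$, and iterate
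$$g_{t+1}=g_t-\eta\,l_t\circ n^{-1}X^T(X\beta_t-y),\qquad l_{t+1}=l_t-\eta\,g_t\circ n^{-1}X^T(X\beta_t-y).$$
Fix $L\in[\log(ep/s),\log(ep)]$ and a number $R$ as in Assumption 3 below. Define
$$\lambda=4\sigma\sqrt{L/n},\qquad \Lambda=\log(4R/\alpha^2),\qquad \tau_t=2\eta t/\Lambda,\qquad N=\max\{t:\tau_t\le c_*/\lambda\}.$$
The quantity $1/\tau_t$ plays the role of a lasso penalty level.

Earlier proofs keep every coordinate outside $S$ near its initial value. With correlated covariates, such coordinates may grow before they shrink. We let them grow, and instead control the accumulated error $\sum_{k<t}X(\beta_k-\beta^*)$. For the dimension-free rate, we then compare the iterates with the deterministic path that the algorithm follows on noiseless data.

## 3 Theoretical Analysis

### 3.1 Assumptions

**Assumption 1.** The design is fixed, with columns of norm at most $\sqrt n$, and $|S|\le s$ for some $1\le s\le p$. The $w_i$ are independent, and $\mathbb Ee^{uw_i}\le e^{\sigma^2u^2/2}$ for all $u\in\mathbb R$, where $\sigma>0$.

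**Assumption 2.** For some $\phi\in(0,1]$, we have $\|Xu\|/\sqrt n\ge\phi\|u\|$ whenever $\|u\|_1\le10\sqrt s\,\|u\|$.

**Assumption 3.** The tuning parameters satisfy
$$R\ge\|\beta^*\|_1+\frac{s\lambda}{\phi^2},\qquad 0<\alpha\le\frac{c_*\sigma}{p\sqrt{nR}},\qquad 0<\eta\le\frac{c_*}R .$$

The next assumption is needed only for Theorem 2(b). Let $\psi(k)$ be the maximum of $\|Xu\|^2/n$ over $k$-sparse unit vectors, and let $C_*$ be a large absolute constant.

**Assumption 4.** There is an integer $k_0$ with $k_0\ge C_*\psi(k_0)s/\phi^2$.

Assumption 2 is the restricted eigenvalue condition in the form used by Bellec et al. (2018). It holds with $\phi^2=\phi_0^2/2$ if $\|Xu\|^2/n\ge\phi_0^2\|u\|^2$ for all $k$-sparse $u$, where $k\ge200s/\phi_0^2$. To see this by Maurey's sampling argument, average $k$ independent copies of $\|u\|_1\operatorname{sign}(u_j)e_j$, with $j$ drawn proportionally to $|u_j|$. Taking expectations gives $\|Xu\|^2/n\ge\phi_0^2\|u\|^2-\|u\|_1^2/k$. In particular, the condition of Bickel, Ritov and Tsybakov (2009) at order $k$ implies Assumption 2.

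Assumption 4 is a sparse Riesz condition in the sense of Zhang and Huang (2008). Assumptions 2 and 4 both follow from restricted isometry with any fixed $\delta<1$ at order $C(\delta)s$.

For independent Gaussian rows with variances at most $1/2$ and smallest covariance eigenvalue bounded below, the column bound and Assumption 2 hold with high probability once $n\gtrsim s\log(ep/s)$ (Bellec et al., 2018, Section 8). This includes equicorrelated designs.

### 3.2 Finite sample error bounds

**Theorem 1 (Minimax rate).** Under Assumptions 1–3, with probability at least $1-e^{-L}$, every $1\le t\le N$ satisfies
$$\|\beta_t-\beta^*\|^2\le\frac{Cs}{\phi^4\tau_t^2},\qquad \frac1n\|X(\beta_t-\beta^*)\|^2\le\frac{Cs}{\phi^2\tau_t^2},\qquad \|\beta_t-\beta^*\|_1\le\frac{Cs}{\phi^2\tau_t},$$
where $C$ is absolute. In particular, for $L=\log(ep/s)$,
$$\|\beta_N-\beta^*\|^2\le\frac C{\phi^4}\,\frac{\sigma^2s\log(ep/s)}n .$$

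**Theorem 2 (Dimension-free rate).** Let Assumptions 1–3 hold with $L=\log(ep)$ and $\eta\le c_*/(R\Lambda^2)$. Let $M\ge1$.

(a) Put $m=\sigma\Lambda^{3/2}/\sqrt n$, and fix $T$ with $c_*/16\le\eta T\sigma/\sqrt n\le c_*/8$. With probability at least $1-1/p-1/M$,
$$\|\beta_T-\beta^*\|^2\le CM\Big\{\frac{\sigma^2s}n+\frac1n\|X\beta^*_{S_m}\|^2\Big\},$$
where $C$ depends only on $\phi$.

(b) Let Assumption 4 also hold, and fix $16\le T\le N$. With probability at least $1-1/p-2e^{-Ms}$, for every $m>0$,
$$\|\beta_T-\beta^*\|^2\le C\Big\{\frac{M\sigma^2s}n+\sum_{j\in S_m}\min(\beta_j^{*2},\tau_T^{-2})+\frac s{\tau_T^2}\big(e^{-cm\tau_T}+\Lambda^{-2}\big)\Big\},$$
where $c,C$ depend only on $\phi$ and $k_0/s$.

We add four remarks. First, the rate in Theorem 1 matches the minimax lower bound (Bellec et al., 2018), including the logarithm. It holds for the iterate itself, without averaging or thresholding.

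Second, suppose that $R\sqrt n/\sigma$ is polynomial in $p$ and that $\alpha$ takes its largest permitted value. Then $\Lambda\asymp\log p$, and the threshold in part (a) has the order of the strong-signal threshold of Zhao et al. (2019). Their rate $\sigma^2s/n$ therefore holds under the restricted eigenvalue condition alone. Their weak-signal term $\sigma^2s_2\log p/n$ is also recovered if the normalized Gram matrix of the weak columns has bounded norm.

Third, take $T=N$ and $m=C\lambda\log(eL)$ in part (b). Since $\tau_N\asymp1/\lambda$ and $\Lambda\ge L$, we obtain
$$\|\beta_N-\beta^*\|^2\le C\Big\{\frac{M\sigma^2s}n+\sum_{j\in S_m}\min(\beta_j^{*2},\lambda^2)\Big\},\qquad m\asymp\sigma\sqrt{\frac{\log p}n}\,\log\log p .\tag{1}$$
This lowers their threshold by a factor $\log p/\log\log p$. It also charges each weak signal at most its square, up to a constant.

Finally, these gains have a cost. Our step size scales with $1/\|\beta^*\|_1$, whereas Vaškevičius et al. (2019) allow $1/\|\beta^*\|_\infty$. Theorem 1 may thus need up to $s$ times more iterations, and Theorem 2 uses a step smaller by a further factor $\Lambda^2$. Part (a) has only a polynomial tail in $M$. It proves the conjectured rate at our stopping time, and we make no claim about the time window in the original theorem.

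### 3.3 A lower bound on the signal strength

Concave penalties reach the rate $\sigma^2s/n$ once signals exceed a multiple of $\sigma\sqrt{\log p/n}$ (Zhang, 2010). Gradient descent does not, even for well-conditioned designs and the best stopping time.

**Theorem 3 (Sharpness of (1)).** Fix $\delta\in(0,1)$, and let $n=p$ and $w\sim N(0,\sigma^2I)$. There is $c(\delta)>0$ such that, for all large $p$, one can find

- a design with columns of norm $\sqrt n$ and all eigenvalues of $X^TX/n$ in $[1-\delta,1+\delta]$, and
- a vector $\beta^*$ with $s\le\sqrt{\log p}$ nonzero entries, each at least $c(\delta)\sigma\sqrt{\log p/n}\,\log\log p$,

with the following property. With probability tending to one, every tuning allowed in Theorem 2 gives
$$\inf_{t\ge0}\|\beta_t-\beta^*\|^2\ge\frac{\sigma^2\log p}{4n}\ge\frac{\sqrt{\log p}}4\cdot\frac{\sigma^2s}n .$$

## 4 Discussion

Early-stopped gradient descent attains the lasso's rates under the lasso's design condition, and it removes the logarithmic factor for strong signals. Two questions remain open. One is whether step sizes of order $1/\|\beta^*\|_\infty$ work under Assumptions 2 and 4. The other is the sharp signal threshold under Assumption 2 alone, where a gap remains between Theorem 2(a) and Theorem 3.

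## Appendix A Notation and Some Useful Results

### A.1 Notation

Put
$$Z=X/\sqrt n,\quad \varepsilon=w/\sqrt n,\quad A=[Z,-Z],\quad \bar s=s/\phi^2,\quad \gamma=2\eta/\Lambda,\quad \mu=\alpha^2/4,\quad \omega=2p\mu e^{\Lambda/2}.$$
Then $\tau_t=\gamma t$ and $R=\mu e^\Lambda$. Assumption 3 gives $\omega=p\alpha\sqrt R\le c_*\sigma/\sqrt n\le c_*\lambda$. It follows that $\Lambda\ge2\log(2p/c_*)\ge\max(8,L)$ and $\tau_N\ge c_*/(2\lambda)$.

As in Zhao et al. (2019), let $a_t=(g_t+l_t)/2$ and $b_t=(g_t-l_t)/2$, so that $\beta_t=a_t^2-b_t^2$. In $\mathbb R^{2p}$, set $x_t=(a_t^2,b_t^2)$ and $x^*=(\beta^*_+,\beta^*_-)$. Define
$$h_t=\beta_t-\beta^*,\quad d_t=x_t-x^*,\quad r_t=Zh_t=Ad_t,\quad Q_t=\gamma\sum_{k<t}r_k,\quad G_t=A^T(r_t-\varepsilon).$$
Note that $\|r_t\|\le\|h_t\|_1\le\|d_t\|_1$. The algorithm becomes
$$x_0=\mu\mathbf 1,\qquad x_{t+1}=x_t\circ(1-\eta G_t)^2 .$$
Up to an additive constant, the loss is $f_t=\frac12\|r_t\|^2-\langle\varepsilon,r_t\rangle$.

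Let $\rho_t=\Lambda^{-1}\log(x_t/\mu)$, and define the discretization error $E_t$ by
$$\rho_t=\tau_tA^T\varepsilon-A^TQ_t-E_t.\tag{2}$$
Thus $E_0=0$. We use the nonnegative divergence
$$D(z,x)=\Lambda^{-1}\sum_i\{z_i\log(z_i/x_i)-z_i+x_i\},\qquad D_t=D(x^*,x_t).$$

For $x,x'>0$ and $u\in\mathbb R$, Fenchel's inequality reads
$$ux\le x\log(x/x')-x+x'e^u.\tag{3}$$
With $x'=\mu$ and $u=\Lambda/2$, it gives
$$x_{t,i}(\rho_{t,i}-1/\Lambda)\ge x_{t,i}/2-\omega/(2p).\tag{4}$$

Assumption 2 implies, for all $u\in\mathbb R^p$ and $|J|\le s$,
$$\sqrt s\|u\|\le\max\{\sqrt{\bar s}\|Zu\|,\|u\|_1/10\},\qquad \|u_J\|_1\le\sqrt{\bar s}\|Zu\|+\|u_{J^c}\|_1/9.\tag{5}$$

### A.2 Some useful results

**Lemma 1.** With probability at least $1-e^{-L}$,
$$|\langle\varepsilon,Zu\rangle|\le\lambda\big(\|u\|_1+\sqrt{\bar s}\|Zu\|\big)\quad\text{for all }u\in\mathbb R^p.\tag{6}$$

*Proof.* Let $\zeta_j=(|Z_j^T\varepsilon|-\lambda/2)_+$. Integrating the sub-Gaussian tail gives $\mathbb E\zeta_j^2\le4e^{-2L}\sigma^2/n$. By Markov's inequality, $\|\zeta\|\le\lambda\sqrt s$ except with probability at most $pe^{-2L}/(4sL)\le e^{-L}$. On this event, $|\langle\varepsilon,Zu\rangle|\le\lambda\|u\|_1/2+\lambda\sqrt s\|u\|$. Now apply (5). ∎

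**Lemma 2.** Let $\theta\in\mathbb R^p$ be supported on $J$, with $|J|\le s$ and $\|\theta\|_\infty\le9/8$. There is $v\in\mathbb R^n$ with $\|v\|\le\frac98\sqrt{\bar s}$ such that $Z_j^Tv=\theta_j$ on $J$ and $|Z_j^Tv|\le1/8$ off $J$.

*Proof.* By (5), $\langle\theta,u\rangle\le\frac98\sqrt{\bar s}\|Zu\|+\frac18\|u_{J^c}\|_1$ for all $u$. The right side is the support function of the compact convex set
$$\{Z^Tv+e:\ \|v\|\le\tfrac98\sqrt{\bar s},\ e_J=0,\ \|e\|_\infty\le\tfrac18\}.$$
Hence $\theta$ belongs to this set. ∎

**Lemma 3.** Assume (6), $x_t>0$ and $\|x_t\|_1\le20R$. Then
$$\|G_t\|_\infty\le23R,\qquad x_{t+1}>0,\qquad \|x_{t+1}\|_1\le21R,\qquad f_{t+1}\le f_t .$$
Moreover, for every $z\ge0$ with $\|z\|_1\le R$,
$$0\le E_{t+1}-E_t\le\gamma\eta\,(2\|r_t\|^2+8\lambda^2\bar s),\tag{7}$$
$$D(z,x_{t+1})-D(z,x_t)\le-\gamma\langle x_t-z,G_t\rangle+11\gamma\eta R\,(2\|r_t\|^2+8\lambda^2\bar s).\tag{8}$$

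*Proof.* By (6), $\|G_t\|_\infty\le\|r_t\|+2\lambda\sqrt{\bar s}\le23R$. This gives the claims about $x_{t+1}$.

Write $u=x_{t+1}-x_t=-\eta x_t\circ G_t\circ(2-\eta G_t)$. Then $\langle G_t,u\rangle\le-\eta\langle x_t,G_t^2\rangle$. By Cauchy–Schwarz, $\|Au\|^2\le\|u\|_1^2\le9\eta^2\|x_t\|_1\langle x_t,G_t^2\rangle$. Hence $f_{t+1}-f_t=\langle G_t,u\rangle+\frac12\|Au\|^2\le0$.

Next, $E_{t+1}-E_t=-(2/\Lambda)\{\log(1-\eta G_t)+\eta G_t\}$ lies between $0$ and $\gamma\eta G_t^2$, which proves (7). Finally, the left side of (8) equals
$$-\gamma\langle x_t-z,G_t\rangle+\langle z,E_{t+1}-E_t\rangle+\tfrac12\gamma\eta\langle x_t,G_t^2\rangle,$$
and the last two terms sum to at most $11\gamma\eta R\|G_t\|_\infty^2$. ∎

With $z=x^*$, inequality (8) gives
$$D_{t+1}-D_t\le\gamma\{-\tfrac34\|r_t\|^2+\langle\varepsilon,r_t\rangle+\lambda^2\bar s\}.\tag{9}$$

## Appendix B Proofs of Propositions and Theorems

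Propositions 1–4 are deterministic statements on the event (6).

### B.1 Gradient descent error dynamics

**Proposition 1 (Stability).** For all $t\le N$, we have $x_t>0$ and
$$\|x_t\|_1\le20R,\qquad \gamma\sum_{k<t}\|r_k\|^2\le3R,\qquad \|E_t\|_\infty\le7\eta R,\qquad -3\le\rho_t\le2 .$$

*Proof.* The case $t=0$ is clear. Suppose the claim holds before time $t$. Lemma 3 gives $x_t>0$ and $\|x_t\|_1\le21R$, so $\rho_t\le2$. For $k\le t$, (6) gives
$$|\langle\varepsilon,r_k\rangle|\le\tfrac14\|r_k\|^2+23\lambda R.\tag{10}$$

We have $D_0\le\|\beta^*\|_1+\omega\le R$. Summing (9) and using (10) yields $\frac\gamma2\sum_{k<t}\|r_k\|^2\le(1+24c_*)R$. This proves the bound on the sum, and (7) then gives $\|E_t\|_\infty\le7\eta R$. By (2), $\rho_{t,j}+\rho_{t,p+j}\ge-14c_*$, so $\rho_t\ge-3$.

The right side of (9) at time $k$ is also at most $\gamma(-f_k+\lambda R)$. Since $f_k$ is nonincreasing, $\tau_tf_t\le(1+c_*)R$. With (10), this gives $\tau_t\|r_t\|^2\le5R$. Cauchy–Schwarz gives $\|Q_t\|^2\le3\tau_tR$. Therefore
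$$\langle\rho_t,d_t\rangle=\tau_t\langle\varepsilon,r_t\rangle-\langle Q_t,r_t\rangle-\langle E_t,d_t\rangle\le(\tfrac54+23c_*+4+7c_*)R\le6R .$$
So $\langle\rho_t,x_t\rangle\le8R$, and (4) gives $\|x_t\|_1\le16R+2\omega\le20R$. ∎

Let $F_t=E_N-E_t\ge0$ be the discretization error still to come. The next result is the main step.

**Proposition 2 (Accumulated error).** For an absolute constant $C$ and all $t\le N$, the four quantities
$$\gamma\sum_{k<N}\tau_{k+1}\|r_k\|^2,\qquad \|Q_t\|^2,\qquad \Big\|\gamma\sum_{k<t}d_k\Big\|_1,\qquad \frac\gamma\eta\sum_{k<N}\|F_k\|_\infty$$
are at most $C\bar s$. Moreover,
$$\|d_t\|_1\le C(\sqrt{\bar s}\|r_t\|+\omega),\qquad \|h_t\|\le C(\|r_t\|+\omega)/\phi.\tag{11}$$

*Proof. Step 1: a certificate.* Let $\mathcal S=\{i:x_i^*>\mu\}$ and $\rho_i^*=\Lambda^{-1}\log(x_i^*/\mu)$. On $\mathcal S$ we have $\rho_i^*+E_{N,i}\in(0,9/8]$. Apply Lemma 2 to these values, multiplied by the signs of $\beta^*$. We obtain $v$ such that $\bar\rho=A^Tv-E_N$ equals $\rho^*$ on $\mathcal S$ and lies in $[-2,1/8]$ off $\mathcal S$. With $U_t=Q_t+v$, identity (2) becomes
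$$\rho_t-\bar\rho=\tau_tA^T\varepsilon-A^TU_t+F_t .$$

Let $z_t=\|(d_t)_{\mathcal S^c}\|_1$. By (5) and (6),
$$\|d\|_1\le\sqrt{\bar s}\|Ad\|+2\|d_{\mathcal S^c}\|_1\ \ (d\in\mathbb R^{2p}),\qquad |\langle\varepsilon,r_t\rangle|\le2\lambda(\sqrt{\bar s}\|r_t\|+z_t).\tag{12}$$

*Step 2: a basic inequality.* Consider the $i$th term of $\langle d_t,\rho_t-\bar\rho\rangle-D_t$. For $i\in\mathcal S$ it is the $i$th term of $D(x_t,x^*)$, so it is nonnegative. For $i\notin\mathcal S$ it equals
$$x_{t,i}(\rho_{t,i}-1/\Lambda-\bar\rho_i)+x_i^*(\bar\rho_i-\rho_i^*+1/\Lambda),$$
with $0\log0=0$. By (4), this is at least $\frac38x_{t,i}-\omega/(2p)-2\mu$. Since $x_{t,i}\ge|d_{t,i}|-\mu$ and $2p\mu\le\omega$, summing over $i$ gives
$$D_t+\tfrac38z_t\le4\omega+\tau_t\langle\varepsilon,r_t\rangle-\langle U_t,r_t\rangle+\langle F_t,d_t\rangle.\tag{13}$$

*Step 3: an energy estimate.* Let $V_t=\frac12\|U_t\|^2+\tau_tD_t$. Then
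$$V_{t+1}-V_t=\gamma\{\langle U_t,r_t\rangle+D_t\}+\tfrac12\gamma^2\|r_t\|^2+\tau_{t+1}(D_{t+1}-D_t).$$
For $t<N$, (12) gives
$$2\tau_{t+1}|\langle\varepsilon,r_t\rangle|\le\tfrac18\tau_{t+1}\|r_t\|^2+32c_*\lambda\bar s+4c_*z_t .$$
Combine this with (9), (13), $\gamma\le\tau_{t+1}$ and $\|d_t\|_1\le21R$. We get
$$V_{t+1}-V_t\le\gamma\{-\tfrac14z_t-\tfrac18\tau_{t+1}\|r_t\|^2+C\lambda\bar s+21R\|F_t\|_\infty\}.\tag{14}$$

Put $\mathcal I=\gamma\sum_{k<N}\tau_{k+1}\|r_k\|^2$. By (7) and an exchange of sums,
$$\gamma\sum_{t<N}\|F_t\|_\infty\le\sum_{k<N}\tau_{k+1}\|E_{k+1}-E_k\|_\infty\le2\eta\mathcal I+8\eta\bar s .$$
Since $V_0\le\bar s$, summing (14) over $t<N$ gives $\mathcal I/8\le C\bar s+42c_*\mathcal I$. Hence $\mathcal I\le C\bar s$.

Summing (14) up to any $t\le N$ now gives $V_t+\frac\gamma4\sum_{k<t}z_k\le C\bar s$. This bounds $\|U_t\|^2$ and $\|Q_t\|^2$. The first part of (12) then bounds $\|\gamma\sum_{k<t}d_k\|_1$.

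*Step 4: a bound at each time.* Insert $\|U_t\|\le C\sqrt{\bar s}$, $\|F_t\|_\infty\le7c_*$ and (12) into (13). This gives
$$(\tfrac38-16c_*)z_t\le4\omega+C\sqrt{\bar s}\|r_t\| .$$
Now (11) follows from (12) and (5). ∎

### B.2 Proof of Theorem 1

Work on the event of Lemma 1. By (6) and (11), $|\langle\varepsilon,r_k\rangle|\le\frac14\|r_k\|^2+C\lambda^2\bar s$ for all $k\le N$. For $k<t$, monotonicity of the loss gives
$$\tfrac14\|r_t\|^2-C\lambda^2\bar s\le f_t\le f_k\le\tfrac34\|r_k\|^2+C\lambda^2\bar s .$$
Since $\gamma\sum_{k<t}\tau_{k+1}\ge\tau_t^2/2$, Proposition 2 provides some $k<t$ with $\|r_k\|^2\le C\bar s/\tau_t^2$. As $\omega\le\lambda\le1/\tau_t$, we obtain $\|r_t\|^2\le C\bar s/\tau_t^2$. The other two bounds follow from (11). ∎

### B.3 Decay of the bias

From now on $\eta R\le c_*\Lambda^{-2}$, and constants may depend on $\phi$. Fix $m>0$ and a set $W\subseteq S_m$. Define
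$$r^W=Z\beta_W^*,\qquad s'=|S_m\setminus W|+s\Lambda^{-2},\qquad \mathcal B_t=\|r^W\|^2+\omega^2+\frac{s'+se^{-cm\tau_t}}{\tau_t^2}.$$

**Proposition 3.** Let $8\le T\le N$. Suppose that $|\langle\varepsilon,r_t\rangle|\le\frac14\|r_t\|^2+\pi_t$, with $\pi_t\ge0$, for $T/2\le t\le T$. Then
$$\|r_T\|^2\le C\Big\{\mathcal B_T+|\langle\varepsilon,r^W\rangle|+\pi_T+\frac1T\sum_{T/2\le t<T}\pi_t\Big\}.$$

*Proof.* Let $x^\circ$ be $x^*$ with the coordinates belonging to $W$ set to zero. Put $D_t^\circ=D(x^\circ,x_t)$ and $Y_t^2=\|r_t\|^2+\|r^W\|^2+\omega^2$. Since $A(x_t-x^\circ)=r_t+r^W$, inequality (8) gives, for $T/2\le t<T$,
$$D_{t+1}^\circ\le D_t^\circ-\tfrac\gamma4Y_t^2+\gamma\pi_t',\qquad \pi_t'=\pi_t+|\langle\varepsilon,r^W\rangle|+C\mathcal B_T.\tag{15}$$

We next bound $D_t^\circ$ term by term. If $x_{t,i}\ge x_i^\circ/2$, then $\log u\le u-1$ bounds the $i$th term by $|x_{t,i}-x_i^\circ|/\Lambda$. Otherwise $\rho_t\ge-3$ bounds it by $4x_i^\circ$, and the corresponding coordinate $j$ has $|h_{t,j}|\ge|\beta_j^*|/2$. Hence
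$$D_t^\circ\le\frac{\|d_t\|_1+\|\beta_W^*\|_1}\Lambda+\sum_{j\in S\setminus W}\min\Big\{8|h_{t,j}|,\frac{16h_{t,j}^2}{|\beta_j^*|}\Big\}.$$

Let $t_1=\lceil T/2\rceil$ and $t_2=\lceil3T/4\rceil$. By (5), $\|\beta_W^*\|_1\le\sqrt{\bar s}\|r^W\|$. Using (11) and Theorem 1, we conclude that
$$D_t^\circ\le C(\sqrt{s'}\,Y_t+Y_t^2/m),\qquad D_{t_1}^\circ\le C(s/\tau_T+\sqrt s\|r^W\|/\Lambda).\tag{16}$$

Let $\hat D_t=D_t^\circ-\gamma\sum_{t_1\le k<t}\pi_k'$. By (15), this sequence falls by at least $\gamma Y_t^2/4$ at each step. Suppose that $\hat D_{t_2}>0$. By (16), every $t\in[t_1,t_2)$ satisfies $Y_t^2\ge c\hat D_t^2/s'$ or $Y_t^2\ge cm\hat D_t$.

- In the first case, $1/\hat D_{t+1}\ge1/\hat D_t+c\gamma/s'$.
- In the second case, $\hat D_{t+1}\le e^{-c\gamma m}\hat D_t$.

One case occurs at least $(t_2-t_1)/2\ge T/16$ times. Therefore
$$\hat D_{t_2}\le Cs'/\tau_T+e^{-cm\tau_T}D_{t_1}^\circ\le C\tau_T\mathcal B_T .$$
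This bound is trivial if $\hat D_{t_2}\le0$. Since $D_T^\circ\ge0$,
$$\frac\gamma4\sum_{t_2\le t<T}\|r_t\|^2\le C\tau_T\mathcal B_T+\gamma\sum_{t_1\le t<T}\pi_t' .$$
To finish, average $\frac14\|r_T\|^2-\pi_T\le f_T\le f_t\le\frac34\|r_t\|^2+\pi_t$ over the at least $T/8$ times $t\in[t_2,T)$. ∎

### B.4 Comparison with the noiseless path

A tilde marks the run with the same tuning and $\varepsilon=0$. This run is deterministic and satisfies (6), so all the results above apply to it.

Split time into blocks $B_i=\{t:2^i\le t<2^{i+1}\}$, $i\ge0$, and choose deterministic sets $J_i\supseteq S$. Let $v_i$ be the projection of $\varepsilon$ on the span of $\{Z_j:j\in J_i\}$, and let $\zeta^{(i)}=A^T(\varepsilon-v_i)$. The entries of $\zeta^{(i)}$ are sub-Gaussian with scale $\sigma/\sqrt n$, and those belonging to $J_i$ vanish.

For $t\in B_i$, put $\theta_t=2\Lambda\tau_t=4\eta t$ and
$$\Gamma_t^+=\frac1{\theta_t}\sum_{j=1}^{2p}\tilde x_{t,j}\big(e^{\theta_t|\zeta_j^{(i)}|}-1\big),\qquad \Gamma_t=\Gamma_t^+-\langle\tilde x_t,|\zeta^{(i)}|\rangle\ge0 .$$
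Given $T$, put
$$\nu=\frac1T\sum_{2^i\le T}2^i\|v_i\|,\qquad \bar\Gamma=\frac1{T^2}\sum_{t=1}^Tt\,\Gamma_t .$$

**Proposition 4.** For $16\le T\le N$, after decreasing the constant $c$ in $\mathcal B_T$,
$$\|h_T\|^2\le C\Big\{\mathcal B_T+\nu^2+\bar\Gamma+\Gamma_T^++\frac1T\sum_{T/2\le t<T}\Gamma_t^+\Big\}.\tag{17}$$

*Proof.* Let $\delta_t=x_t-\tilde x_t$, $\Delta_t=Q_t-\tilde Q_t$ and $\mathcal K_t=\langle\delta_t,\rho_t-\tilde\rho_t\rangle$. Note that $\mathcal K_t\ge D(x_t,\tilde x_t)\ge0$. For $t\in B_i$, apply (3) with $x'=\tilde x_{t,j}$ and $u=\pm\theta_t\zeta_j^{(i)}$, and sum over $j$. This gives
$$|\langle\zeta^{(i)},\delta_t\rangle|\le\mathcal K_t/(2\tau_t)+\Gamma_t.\tag{18}$$
Subtract the two versions of (2), pair the result with $\delta_t$, and use (18):
$$\tfrac12\mathcal K_t\le\tau_t\Gamma_t+\langle\tau_tv_i-\Delta_t,A\delta_t\rangle-\langle E_t-\tilde E_t,\delta_t\rangle.\tag{19}$$

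Since $\Delta_{t+1}-\Delta_t=\gamma A\delta_t$, it follows that
$$\tfrac12\|\Delta_{t+1}\|^2-\tfrac12\|\Delta_t\|^2\le\gamma\tau_t\Gamma_t+\tau_t\langle v_i,\Delta_{t+1}-\Delta_t\rangle-\gamma\langle E_t-\tilde E_t,\delta_t\rangle+\tfrac{\gamma^2}2\|A\delta_t\|^2 .$$
We have $\Delta_1=0$. Let $\Delta_*=\max_{t\le T}\|\Delta_t\|$, and sum over $1\le t<t'$ for any $t'\le T$. The four terms on the right are bounded as follows.

- The first sums to at most $\tau_T^2\bar\Gamma$.
- For the second, summation by parts bounds the contribution of block $i$ by $2\gamma2^{i+1}\|v_i\|\Delta_*$. The total is at most $4\tau_T\nu\Delta_*$.
- For the third, write $E_t-\tilde E_t=(E_N-\tilde E_N)-(F_t-\tilde F_t)$. By Propositions 1 and 2, the constant part contributes at most $7\eta R\|\gamma\sum\delta_t\|_1\le C\eta Rs$. The rest contributes at most $40R\gamma\sum(\|F_t\|_\infty+\|\tilde F_t\|_\infty)\le C\eta Rs$.
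- The fourth sums to at most $6\gamma R\le2\eta R$, by Proposition 1.

Solving the resulting quadratic inequality gives
$$\Delta_*^2/\tau_T^2\le C(\nu^2+\bar\Gamma+\mathcal B_T).$$

Now let $T/2\le t\le T$ and $t\in B_i$, so that $\|v_i\|\le4\nu$. Since $\langle\zeta^{(i)},x^*\rangle=0$, (18) gives
$$|\langle\varepsilon,r_t\rangle|\le\|v_i\|\|r_t\|+\Gamma_t^++\mathcal K_t/(2\tau_t).$$
Theorem 1 and (11) give $\|\delta_t\|_1\le Cs/\tau_t$. Hence (19) yields
$$\mathcal K_t/(2\tau_t)\le\Gamma_t+(4\nu+2\Delta_*/\tau_T)(\|r_t\|+\|\tilde r_t\|)+C\mathcal B_T .$$

Proposition 3 for the noiseless run, with $\pi\equiv0$, gives $\|\tilde r_t\|^2\le C\mathcal B_T$ once $c$ is halved. The noisy run therefore satisfies the hypothesis of Proposition 3 with
$$\pi_t=C(\mathcal B_T+\nu^2+\bar\Gamma+\Gamma_t^+).$$
Also $|\langle\varepsilon,r^W\rangle|=|\langle v_i,r^W\rangle|\le4\nu\|r^W\|$. Proposition 3 and (11) now give (17). ∎

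### B.5 Proof of Theorem 2

*Part (a).* Take $J_i=S$ for all $i$, and $W=S_m$. Put $\mathcal R=\sigma^2s/n+\|r^W\|^2$. The choice of $T$ implies
$$16\le\Lambda^2/4\le T\le N,\qquad \tau_T\asymp\frac{\sqrt n}{\sigma\Lambda},\qquad m\tau_T\asymp\sqrt\Lambda,\qquad \theta_t\le\frac tT\cdot\frac{\sqrt n}\sigma .$$
Hence $\mathcal B_T\le C\mathcal R$. Also $\mathbb E\nu^2\le4\sigma^2s/n$.

If $Y$ is sub-Gaussian with scale one and $0<u\le1$, then
$$\mathbb E(e^{u|Y|}-1)\le Cu,\qquad \mathbb E(e^{u|Y|}-1-u|Y|)\le Cu^2 .$$
By (11), the mass of $\tilde x_t$ outside $S$ is at most $C\sqrt s(\|\tilde r_t\|+\omega)$. Thus, for $t\le T$,
$$\mathbb E\Gamma_t^+\le C\sqrt{\mathcal R}\,(\|\tilde r_t\|+\omega),\qquad \mathbb E\Gamma_t\le C\,\frac tT\sqrt{\mathcal R}\,(\|\tilde r_t\|+\omega).$$

For $t\ge T/2$, Proposition 3 shows that the first bound is at most $C\mathcal R$. In the second, use Proposition 3 for $t\ge8$ and Theorem 1 for $t<8$. Since $\sum_{t\ge1}te^{-ut}\le u^{-2}$,
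$$\mathbb E\bar\Gamma\le C\sqrt{\mathcal R}\,\Big[\|r^W\|+\omega+\frac{\sqrt s}{\tau_T}\Big\{\frac1{(m\tau_T)^2}+\frac1\Lambda+\frac1{T^2}\Big\}\Big]\le C\mathcal R .$$
The right side of (17) therefore has expectation at most $C\mathcal R$. Markov's inequality and Lemma 1 complete the proof.

*Part (b).* Take $W=\{j\in S_m:|\beta_j^*|\le1/\tau_T\}$ and $J_i=S\cup J_i'$, where
$$J_i'=\Big\{j:\max_{t\in B_i,\,t\le N}|Z_j^T\tilde Q_t|>1/4\Big\}.$$

We first show that $|J_i|\le k_0$. Let $J\subseteq J_i'$ with $|J|\le k_0$. Minkowski's inequality, Proposition 2 and Theorem 1 give, with an absolute constant $C$,
$$\frac{\sqrt{|J|}}4\le\sqrt{\psi(k_0)}\Big(\|\tilde Q_{2^i}\|+\gamma\sum_{t\in B_i,\,t\le N}\|\tilde r_t\|\Big)\le C\sqrt{\psi(k_0)\bar s}.$$
For $C_*$ large, every such $J$ has at most $k_0/2$ elements, so $|J_i'|\le k_0/2$. Since $\psi(k_0)\ge\phi^2$, we also have $s\le k_0/2$.

We use the following bound of Hsu, Kakade and Zhang (2012). For a fixed orthogonal projection $P$ of rank at most $k$ and any $u>0$,
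$$\mathbb P\{\|Pw\|^2>\sigma^2(k+2\sqrt{ku}+2u)\}\le e^{-u}.$$
Let $i_T=\lfloor\log_2T\rfloor$. By a union bound, with probability at least $1-1/p-2e^{-Ms}$, (6) holds and all $i\le i_T$ satisfy
$$\|v_i\|^2\le\frac{\sigma^2}n\{2k_0+3Ms+3(i_T-i)\},\qquad \|\zeta^{(i)}\|_\infty\le2^{i_T-i}\lambda .$$
On this event $\nu^2\le CM\sigma^2s/n$.

For $t\in B_i$ with $t\le T$, we have $\theta_t\|\zeta^{(i)}\|_\infty\le4c_*\Lambda\le\Lambda/4$. Outside $J_i$, (2) gives $\tilde\rho_t\le1/4$, that is, $\tilde x_t\le\mu e^{\Lambda/4}$. Therefore $\Gamma_t\le\Gamma_t^+\le\omega/\theta_t$. All the $\Gamma$ terms in (17) are thus at most $C\omega/(\Lambda\tau_T)\le C\mathcal B_T$.

Finally, $\|r^W\|^2\le\psi(k_0)\|\beta_W^*\|^2\le(k_0/s)\|\beta_W^*\|^2$ and $\omega^2\le\sigma^2/n$. Substituting in (17) proves the claim. ∎

### B.6 Proof of Theorem 3

The design is a chain of blocks, in which each block delays the learning of the next. Throughout, $p$ is large depending on $\delta$.

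*Step 1: construction.* Let $q=\lceil2/\delta\rceil$, and let $K$ be the largest integer with $2q^{4K}\le\sqrt{\log p}$. Then $K\asymp\log\log p$. Let $S$ be the union of disjoint blocks $I_0,\dots,I_{2K}$ with $|I_i|=q^{2i}$, so that $s\le\sqrt{\log p}$.

Define a symmetric nonnegative matrix $H$ on $S$ by
$$H_{jj'}=H_{j'j}=\frac{1-1/K}{(1+q^{-2})\,|I_{i+1}|}\qquad(j\in I_i,\ j'\in I_{i+1}),$$
with all other entries zero. Its row sums are at most $1-1/K$, with equality outside $I_0\cup I_{2K}$. In the basis of normalized block indicators, $H$ is tridiagonal with zero diagonal and entries at most $1/q$. It vanishes on the orthogonal complement. Hence $\|H\|\le2/q\le\delta$.

Let $Z$ be the square root of $\operatorname{diag}(I-H,I)$. Put
$$\lambda_0=\sigma\sqrt{\log p/n},\qquad \lambda'=\lambda_0/K,\qquad m=K\lambda_0/100,\qquad \beta^*=m\mathbf 1_S .$$
Let $\xi=Z^T\varepsilon$. With probability tending to one, $\|\xi_S\|_\infty\le\lambda'$ and some $j_0\notin S$ has $\lambda_0\le\xi_{j_0}\le2\lambda_0$. The first claim is a union bound. The second holds because the $p-s$ candidates are independent, and each succeeds with probability at least $c/\sqrt{p\log p}$. We work on this event.

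*Step 2: early times.* The coordinates in $S$ evolve independently of the others, and they satisfy (6) with $\lambda'$ in place of $\lambda$. Since $\omega\le\lambda'\le\lambda$, Lemma 3 and Proposition 1 apply to them while $\tau_t\le c_*/\lambda'$. This covers all times with $\tau_t\le6/\lambda_0$.

Let $u_t\in\mathbb R^S$ have entries $m-\beta_{t,j}$. We show by induction that $u_t\le2m$ at these times.

- If $u_{t,j}\ge2m-m/K$, then $-G_{t,j}=u_{t,j}-(Hu_t)_j+\xi_j\ge m/K-\lambda'\ge0$. So $\beta_{t+1,j}\ge\beta_{t,j}$.
- Otherwise, note that $\min(a_{t,j}^2,b_{t,j}^2)\le a_{t,j}b_{t,j}\le\mu$. Hence $b_{t,j}^2\le m-m/K+\mu\le m\{1-1/(2K)\}$. Since $\eta|G_{t,j}|\le23\eta R\le1/(4K)$, we get $\beta_{t+1,j}\ge-b_{t+1,j}^2\ge-m$.

Suppose that $\tau_t\le6/\lambda_0$ and $\beta_{t,j}\ge m/2$ for all $j\in S$. Then $a_{t,j}^2\ge\mu e^{\Lambda/2}$, so $\rho_{t,j}\ge1/2$. With $\bar u=\gamma\sum_{k<t}u_k$, identity (2) gives $(I-H)\bar u\ge\mathbf 1/4$.

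The inverse $(I-H)^{-1}=\sum_kH^k$ is entrywise nonnegative. For $j\in I_K$ and $k<K$, we have $(H^k\mathbf 1)_j=(1-1/K)^k$. Therefore
$$2m\tau_t\ge\bar u_j\ge\frac14\sum_{k<K}(1-1/K)^k\ge\frac K8 .$$
This forces $\tau_t\ge6.25/\lambda_0$, a contradiction. So $\|\beta_t-\beta^*\|\ge m/2\ge\lambda_0/2$ whenever $\tau_t\le6/\lambda_0$.

*Step 3: late times.* Coordinate $j_0$ evolves on its own, and we drop its index. If $0\le\beta_t\le\xi$ and $b_t^2\le\mu$, then
$$\beta_{t+1}-\beta_t=2\eta(\xi-\beta_t)(a_t^2+b_t^2)+\eta^2(\xi-\beta_t)^2\beta_t\in[0,\xi-\beta_t].$$
By induction, $\beta_t$ is nondecreasing and stays in $[0,\xi]$, and $b_t^2\le\mu$ for all $t$.

Suppose that $\tau_t\ge4/\lambda_0$ and $\beta_t<\lambda_0/2$. Then
$$a_t^2\ge\mu(1+\eta\lambda_0/2)^{2t}\ge\mu e^{\Lambda\lambda_0\tau_t/4}\ge R .$$
This gives $\beta_t\ge R-\mu>\lambda_0/2$, a contradiction. So $\|\beta_t-\beta^*\|\ge\lambda_0/2$ whenever $\tau_t\ge4/\lambda_0$. Steps 2 and 3 together cover all $t$. ∎
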